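# Absence of local integrals of motion in the disordered Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body localization (MBL) of interacting bosons in a one-dimensional random potential is studied analytically at arbitrary fixed filling. Numerical work on chains of up to 14 sites, based on the particle number entropy, has suggested a transition at finite disorder and two localized regimes, called scatter and cluster MBL. We prove that neither regime is an MBL phase in the standard sense of having an extensive set of local integrals of motion (LIOMs). For every repulsion $U>0$ and every bounded potential, a conserved operator with exponential or stretched-exponential tails in norm is asymptotically constant, except on configurations with a diverging number of bosons near its center. This holds even if the tails carry a prefactor polynomial in the length $L$, and even if the operator is defined only in a narrow energy window. The disorder needed for LIOMs therefore grows at least as a power of $L$. We also show that the half-chain particle number cannot be dressed quasi-locally into a conserved charge. The proof uses a metastable superfluid droplet and makes no assumption about ergodicity or level statistics. It does not decide whether typical states thermalize.

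## I. Introduction

Noninteracting particles on a disordered chain are Anderson localized [1,2], and the occupation of each orbital is conserved. An MBL phase is one in which such conservation laws survive interactions as LIOMs [3,4]. The LIOMs label the eigenstates and account for area-law entanglement and the failure of thermalization.

For strongly disordered spin chains, LIOMs have been constructed under an assumption of limited level attraction [5–7], and unconditionally for a special distribution of weak bonds [7]. These proofs use a finite on-site Hilbert space. Numerical studies are hampered by a drift of the critical disorder with system size [8,9].

The experiments that resolve particle number fluctuations use bosons [10,11], and the disordered Bose-Hubbard (dBH) chain has been studied numerically [12–14]. Chen, Chen, and Wang [13] found that the deviation of the number entropy $S_N$ from its ideal value gives the same critical point as the von Neumann entropy. At half filling, $U=3J$, and normalized energy $\varepsilon=0.25$, they obtained $\mu_c\approx7.8J$. They identified scatter MBL at low energy and cluster MBL at high energy, and later reported that the phase boundary drifts only at low energy [14].

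The closest theoretical antecedent of our work is the bubble argument of De Roeck, Huveneers, Müller, and Schiulaz [15,16], in which rare delocalized regions made of the particles themselves destabilize localization. We borrow this idea. That argument is heuristic, since it needs ergodic and mobile bubbles, and their mobility has been questioned [17]. Rigorous methods exist for strictly local charges [18], also in bosonic chains [19], but they do not treat tails with an arbitrary decay length. Reference [20] discusses an obstruction to perturbative LIOM constructions in spin chains. To our knowledge, no earlier result excludes LIOMs in the dBH chain at strong disorder.

Here we exclude them at every disorder strength. A dense droplet need not move or be chaotic to have this effect. Its rigidity is enough: the density at its far end responds to a site at its near end with a strength that is only polynomially small.

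Section II defines the model and the notion of locality. Section III gives the results and their consequences for the phase diagram. Section IV contains the proof, and Section V discusses its scope. The technical estimates are derived in Appendixes A–D.

## II. Model

On a ring of $L$ sites with $N=\rho L$ bosons, let

$$
H=-J\sum_x(a_x^\dagger a_{x+1}+\mathrm{H.c.})+\frac U2\sum_x\hat n_x(\hat n_x-1)+\sum_xv_x\hat n_x . \tag{1}
$$

We set $J=1$ and fix $U>0$ and $\rho>0$. The only assumption on the potential is $|v_x|\le\mu$, so the results hold for every disorder sample and for quasiperiodic potentials. The normalized energy is $\varepsilon=(E-E_{\min})/(E_{\max}-E_{\min})$. We write $N_{x,r}$ for the number of bosons within distance $r$ of $x$.

Let $\mathcal P$ be the spectral projector of an energy window, possibly the whole spectrum. The *tail* of an operator $\tau=\mathcal P\tau\mathcal P$ around $x$ is

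$$
t(r)=\min_{\tau_r}\|\tau-\mathcal P\tau_r\mathcal P\|. \tag{2}
$$

The minimum runs over number-conserving operators of norm at most one that act within distance $r$ of $x$. Below, $\tau_r$ denotes a minimizer. We call $\tau$ *quasi-local at $x$* if

$$
t(r)\le L^p\,e^{-(r/\lambda)^\beta}\quad\text{for all } r, \tag{3}
$$

with $p\ge1$, $\lambda>0$, and $0<\beta\le1$ independent of $L$. A LIOM is a quasi-local operator that commutes with $H$.

This is the operator-norm notion used for spin chains [6,7], weakened by the window and by the factor $L^p$. The window allows for a mobility edge, in the spirit of Ref. [21]. The prefactor allows for rare regions and for Bose enhancement. For example, at $U=0$ the parity of the occupation of an Anderson orbital obeys Eq. (3), because truncating the orbital changes this operator by at most a constant times $N$ times the norm of the discarded tail. The limits $J=0$ and $U=\infty$ also have LIOMs, the latter through the Jordan-Wigner mapping.

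## III. Absence of Local Conservation Laws

Subsection III A states the main theorem and applies it to LIOMs. Subsection III B treats the half-chain particle number. Subsection III C returns to the phase diagram.

### A. Local Integrals of Motion Are Trivial

Set $B=\lfloor L^\kappa\rfloor$, where $\kappa>0$ is an absolute constant fixed in Section IV. A state is *dilute at $x$* if $N_{x,2B}\le B^2$ has probability at least $1/2$. By Markov's inequality, every state is dilute at all but a fraction $10\rho/B$ of the sites.

**Theorem 1.** *Let $L$ be large in terms of $U$ and $\rho$, and let $\mu\le B$. Suppose that an eigenstate $\psi$ of energy $E$ is dilute at $x$, and that $\mathcal P$ contains all levels within*

$$
\Delta=L^{1/4}(|E|+L)^{1/2} \tag{4}
$$

*of $E$. If $\tau=\mathcal P\tau\mathcal P$ commutes with $H$, then for every integer $1\le m\le B/5$ there is a number $c$, with $|c|\le1$, such that*

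$$
\big\|(\tau_m-c)\,\mathbb 1[N_{x,m}\le B]\big\|\le 2t(m)+2B^{-m}+L^{m+5}\,t(\lfloor B/2\rfloor). \tag{5}
$$

Thus a nontrivial conserved operator that is well approximated within radius $m$ has a tail of at least $L^{-m-O(1)}$ at distance $B/2$.

**Corollary 2.** *In this setting let $\tau$ be a LIOM at $x$, and put $m=\lfloor B^{\beta/2}\rfloor$. For some $\kappa'>0$ and all large $L$, every normalized state $\phi$ in the window satisfies*

$$
|\langle\tau\rangle_\phi-c|\le e^{-L^{\kappa'}}+2\,\mathrm{Prob}_\phi(N_{x,m}>B). \tag{6}
$$

*If a LIOM $\tau^{x}$ is given at each site, with common $p,\lambda,\beta$, then there are numbers $c_x$ such that every such $\phi$ satisfies*

$$
\frac1L\sum_x|\langle\tau^{x}\rangle_\phi-c_x|\le \mathrm{const}\times B^{-1/2}. \tag{7}
$$

*Proof.* Since $m\ln L\ll B^\beta$, Eq. (3) makes each term on the right of Eq. (5) stretched-exponentially small in $L$. The operator $\tau_m$ commutes with $N_{x,m}$ and $\|\tau_m-c\|\le2$, which gives Eq. (6). For Eq. (7), use $\sum_x\mathrm{Prob}_\phi(N_{x,m}>B)\le(2m+1)N/B$, and set $c_x=0$ where $\psi$ is not dilute. ∎

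In particular, LIOMs with values $\pm1$ agree on any two eigenstates of the window at all but $o(L)$ sites. They supply only $e^{o(L)}$ distinct labels.

### B. Particle Number Fluctuation

The usual explanation of the area law for $S_N$ is that the current through each cut is a time derivative, $j=i[H,Y]$, with $Y$ localized at the cut. The half-chain number then differs from a conserved charge by boundary terms. Its variance $F_N$ in a nondegenerate eigenstate is the variance of those terms, and $S_N\le\frac12\log_2[2\pi e(F_N+1/12)]$. At $U=0$, the boundary terms are the part of the half-chain number that is off-diagonal in the Anderson orbitals. Any finite repulsion removes this structure.

**Theorem 3.** *Let $\mu$, $\psi$, $x$, and $\mathcal P$ be as in Theorem 1, and let $j$ be the current through the bond $(x,x+1)$. For given $p,\lambda,\beta$ and large $L$, the equation $\mathcal Pj\mathcal P=i[H,Y]$ has no solution for which $L^{-p}Y$ is quasi-local at $x$.*

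### C. Dynamical Phase Diagram

The bandwidth of $H$ is asymptotically $UN^2/2$. The window (4) therefore has a width of order at most $L^{-3/4}$ in $\varepsilon$. At finite energy per site, its width in energy is of order $L^{3/4}$, which is subextensive.

The theorems thus apply throughout the $\mu$-$\varepsilon$ plane of Ref. [13], and also arbitrarily close to the ground-state energy density. At each energy, an extensive set of nontrivial LIOMs requires $\mu>\lfloor L^\kappa\rfloor$. No size-independent value such as $\mu_c\approx7.8$ can mark the onset of a phase with LIOMs.

In the cluster regime, Eq. (6) leaves room for conserved quantities that detect a large cluster, such as its position. The bosons away from the clusters have no LIOMs.

## IV. Rigid Superfluid Droplet

Subsection IV A reduces both theorems to an estimate on a short segment. Subsection IV B describes a dense droplet on the right half of that segment. Subsection IV C shows that its far end measures the site adjacent to its near end. Subsection IV D carries this information through the left half.

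Let $q$ be a large absolute integer, $n=B^q$, and $\kappa=1/(6q+6)$. We take $B$ large in terms of $q$ and $U$. From here on, $O(n^s)$ means a norm of at most $B^Cn^s$, where $C$ is an absolute constant **independent of $q$**. Negative powers of $n$ therefore overcome these factors once $q$ is large. An error is *negligible* if it is at most $n^{-c_0B^2}$ for an absolute $c_0>0$.

### A. Reduction to a Segment

Let $\Lambda$ consist of $\Lambda_-=\{-B+1,\dots,0\}$ and $\Lambda_+=\{1,\dots,B\}$. Write $H_\Lambda$ and $H_\pm$ for the open-chain restrictions of $H$. We use the following spaces and algebras:

- $\mathcal H$ is the space of $M=nB+B$ bosons in $\Lambda$.
- $\mathcal K$ is the space of $B$ bosons in $\Lambda_-$.
- $\mathcal M_\ell$, for $0\le\ell<B$, is the algebra of number-conserving operators on $\{-\ell,\dots,0\}$, restricted to $\mathcal K$.

**Proposition 4.** *Let $\mu\le B$ and $1\le d<B$. Let $A$ act on $\mathcal H$ and commute with $\hat n_B$. Let $A_0$ be a number-conserving operator on the sites $x\le-d$. Suppose that, on $\mathcal H$, both have norm at most one, $\|[H_\Lambda,A]\|\le\eta$, and $\|A-A_0\|\le\eta_0$. Then every $X\in\mathcal M_\ell$ with $\|X\|\le1$ obeys*

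$$
\|[A_0,X]\|_{\mathcal K}\le2\eta_0+B^{-d}+n^5B^{5\ell}\eta. \tag{8}
$$

Since $M\le2L^{1/6}$, these states fit inside the energy window. Appendix D proves the following.

**Lemma 5.** *In the setting of Theorem 1, let $\Lambda$ lie within distance $2B$ of $x$. Every number-conserving operator $X$ on $\Lambda$ obeys*

$$
\|X\|_{\mathcal H}\le\|\mathcal PX\mathcal P\|+2e^{-L^{1/5}}\|X\|, \tag{9}
$$

*where the last norm is taken in the $N$-boson space.*

*Proof of Theorem 1.* Label the sites so that $x=-2m$. Take $r=\lfloor B/2\rfloor$, $A=\tau_r$, $A_0=\tau_m$, and $d=m$. The support of $A$ lies in the interior of $\Lambda$, so $[A,\hat n_B]=0$ and

$$
\mathcal P[H_\Lambda,A]\mathcal P=[H,\mathcal P\tau_r\mathcal P-\tau].
$$

By Lemma 5 we may take $\eta=L^3[t(r)+e^{-L^{1/5}}]$ and $\eta_0=t(m)+t(r)+4e^{-L^{1/5}}$. For $\ell=3m$ we have $n^5B^{5\ell}\le L^{m+1}$. The right side of Eq. (8) is then at most that of Eq. (5).

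On the subspace with all $B$ bosons in $[-3m,0]$, the algebra $\mathcal M_{3m}$ is the full matrix algebra. Averaging $XA_0X^\dagger$ over its unitaries shows that $A_0$ is within the stated distance of a scalar $c$ on this subspace. It contains every state with at most $B$ bosons in $[-3m,-m]$, because the surplus can be put on site $0$. ∎

*Proof of Theorem 3.* Use the same labels, with $m=\lfloor B^{\beta/2}\rfloor$. Let $Y_r$ and $Y_m$ be the approximants of $Y$, and put $Q=\sum_{-B<y\le x}\hat n_y$, so that $j=i[H_\Lambda,Q]$. Take

$$
A=\frac{Q-Y_r}{2L^p},\qquad A_0=\frac{Q-Y_m}{2L^p},\qquad \ell=3m+1 .
$$

By Lemma 5 and Eq. (3), the right side of Eq. (8) is smaller than any power of $1/L$. The unitary $X$ that swaps sites $0$ and $-3m-1$ commutes with $Y_m$. It gives $\|[A_0,X]\|_{\mathcal K}=B/(2L^p)$, a contradiction. ∎

On the infinite chain the exception for clusters disappears. Suppose that $\tau$ commutes with $H$ and with the particle number, and that $\|\tau-\tau_r\|\le(N+2)^pe^{-(r/\lambda)^\beta}$ in every $N$-boson sector. Repeat the first proof with the vacuum outside $\Lambda$ in place of Lemma 5, and let $B\to\infty$ with $m=\lfloor B^{\beta/2}\rfloor$. It follows that $\tau$ is exactly a constant.

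### B. Rigidity of the Droplet

On $\Lambda_+$ put $\xi_x=\hat n_x-n$ and $Z=\sum_x\xi_x$. Up to a constant, $H_+=K+\nu Z$, where $\nu=U(n-\frac12)$ and

$$
K=\sum_{x=1}^{B-1}(a_x-a_{x+1})^\dagger(a_x-a_{x+1})+\sum_{x=1}^B\Big(\frac U2\xi_x^2+w_x\xi_x\Big),\qquad|w_x|\le B+2 .
$$

Completing a square gives

$$
K+B^4\ge\sum_x(a_x-a_{x+1})^\dagger(a_x-a_{x+1})+\frac U4\sum_x\xi_x^2. \tag{10}
$$

In the sector $Z=0$, let $\Omega$ be the ground state of $K$ and $E_0$ its energy. Let $G$ be the inverse of $K-E_0$ on $\Omega^\perp$, with $G\Omega=0$.

**Lemma 6.** *We have $|E_0|\le B^2\sqrt n$, the gap above $E_0$ in this sector is at least $\sqrt n/B^2$, and*

$$
\langle\Omega,\xi_1G\xi_B\Omega\rangle=-\frac1{2UB}+O(n^{-1/4}). \tag{11}
$$

Equation (11) says that bosons pulled toward one end are drawn evenly from the whole droplet.

The droplet is only metastable, since a boson leaving it releases the energy $\nu\sim n$. However, local operators change its excitation energy in much smaller steps. To state this, define

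$$
\Pi_k=\mathbb 1\big[K\le kB^7\sqrt n,\ |Z|\le k\big].
$$

**Lemma 7.** *Let $1\le k\le B^7$. Let $g$ be any of $a_x/\sqrt n$, $a_x^\dagger/\sqrt n$, $\xi_x/\sqrt n$ with $x\in\Lambda_+$, or $n/(\hat n_1+1)$. Then*

$$
\big\|\mathbb 1[\max_x|\xi_x|>\sqrt n]\,\Pi_k\big\|\le e^{-n^{1/5}},\qquad\|(1-\Pi_{k+1})\,g\,\Pi_k\|\le e^{-B^4}.
$$

These lemmas are proved in Appendixes A and B.

### C. The Far End Measures the Adjacent Site

We remove the leading coupling between the two halves by a Schrieffer-Wolff rotation on sites $0$ and $1$:

$$
S=\gamma^\dagger a_0-a_0^\dagger\gamma,\qquad\gamma=U^{-1}(\hat n_1+1)^{-1}a_1 .
$$

Let $H'=e^{-S}H_\Lambda e^S$ on $\mathcal H$, with a constant removed as in Eq. (C1). Put $\Pi=\Pi_{B^6}$ and $\tilde H=\Pi H'\Pi$, and let $R(\omega)=(\tilde H-\omega)^{-1}$ on the range of $\Pi$.

Let $P$ be the spectral projector of $\tilde H$ inside the circle $\mathcal C$ given by $|\omega-E_0|=\sqrt n/(2B^2)$. Appendix C shows that $P$ is close to the projector $P_0$ onto $\mathcal K\otimes\Omega$, which we identify with $\mathcal K$. Hence $W=PP_0(P_0PP_0)^{-1/2}$ is an isometry of $\mathcal K$ onto the range of $P$. Define

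$$
h=W^\dagger\tilde HW,\qquad D=W^\dagger\xi_BW .
$$

**Lemma 8.** *(a) There are a scalar $D_0$ and operators $F_\ell,F'_\ell\in\mathcal M_\ell$ of norm at most $n^{-1/5}B^{-6\ell}$ such that*

$$
h=E_0+H_-+\sum_\ell F_\ell,\qquad D=D_0-\frac{2}{U^2Bn^2}\Big(\hat n_0+\sum_\ell F'_\ell\Big). \tag{12}
$$

*(b) The operator $A_0$ of Proposition 4 obeys $\|W^\dagger A_0W-A_0\|_{\mathcal K}\le3B^{-6d}$.*

*(c) Up to negligible errors, the ranges of $W$ and $\xi_BW$ lie in that of $\Pi_{B^5}$, and*

$$
H'W=Wh,\qquad(H'-\omega)R(\omega)\Pi_{B^5}=\Pi_{B^5}\quad(\omega\in\mathcal C).
$$

*Moreover, $R(\omega)=O(n^{-1/2})$ on $\mathcal C$.*

The coefficient in Eq. (12) has a simple origin. The droplet induces a density $1/(U^2\hat n_1)$ on site $0$, which produces the interaction $2\hat n_0/(U\hat n_1)$. Bosons on site $0$ therefore draw droplet bosons toward site $1$, and Eq. (11) transmits this change to site $B$.

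### D. Propagation through the Dilute Half

*Proof of Proposition 4.* Put $A'=e^{-S}Ae^S$ and $\hat A=W^\dagger A'W$. For $X$ acting on $\mathcal K$, write $|X|=\|[\hat A,X]\|$. This seminorm obeys $|XY|\le|X|\,\|Y\|+\|X\|\,|Y|$.

*Step 1: $\hat A$ nearly commutes with $h$ and $D$.* All relations in this step hold up to negligible errors. The identity $H'W=Wh$ gives $|h|\le\eta$. For unit vectors $\phi,\phi'$ in the range of $\Pi_{B^5}$, Lemma 8(c) also gives

$$
\langle\phi',[A',R(\omega)]\phi\rangle=\langle R(\bar\omega)\phi',[H',A']R(\omega)\phi\rangle .
$$

Integrating over $\mathcal C$ yields $\|\Pi_{B^5}[A',P]\Pi_{B^5}\|\le\eta$.

We can therefore move $P$ past $A'$ in $\hat AD=W^\dagger A'P\xi_BW$ and in $D\hat A=W^\dagger\xi_BPA'W$, after which $PW=W$ removes it. Since $[A',\xi_B]=0$, and $\xi_B\Pi=O(n^{1/4})$ by Eq. (10), we obtain

$$
|h|\le\eta+\text{negligible},\qquad|D|\le n\eta+\text{negligible}. \tag{13}
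$$

*Step 2: propagation from site to site.* This is a quantitative form of the argument for controlling a chain from its boundary [22]. Let $u=|\hat n_0|+|H_-|$, and let $u_\ell$ be the supremum of $|X|$ over the unit ball of $\mathcal M_\ell$. We claim that

$$
u_\ell\le2\pi B^{5\ell}u. \tag{14}
$$

The group $\mathrm U(\ell+1)$ of one-body rotations on $\{-\ell,\dots,0\}$ generates $\mathcal M_\ell$, because its symmetric powers are irreducible and inequivalent. The Haar average of $g\hat Ag^\dagger$ thus commutes with $\mathcal M_\ell$, and $u_\ell\le2\sup_g|g|$. In particular, $u_0\le2\pi|\hat n_0|$.

Let $T=a_{-\ell}^\dagger a_{-\ell-1}$ and $N_\ell=\sum_{x=-\ell}^0\hat n_x$. Then

$$
T=-\frac1{2\pi}\int_0^{2\pi}e^{-i\vartheta}e^{i\vartheta N_\ell}H_-e^{-i\vartheta N_\ell}\,d\vartheta,\qquad\hat n_{-\ell-1}=\hat n_{-\ell}-[T,T^\dagger].
$$

On $\mathcal K$ we have $\|H_-\|\le B^3$ and $\|T\|\le B$. Hence

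$$
|T|,|T^\dagger|\le u+2B^3u_\ell,\qquad|\hat n_{-\ell-1}|\le Bu_\ell+2B(|T|+|T^\dagger|).
$$

Every element of $\mathrm U(\ell+2)$ has the form $g_1e^{i\varphi\hat n_{-\ell-1}}e^{\vartheta(T-T^\dagger)}g_2$, with $g_1,g_2\in\mathrm U(\ell+1)$ and $\varphi,\vartheta\in[-\pi,\pi]$. For large $B$ this gives $u_{\ell+1}\le\frac12B^5(u_\ell+u)$, and Eq. (14) follows by induction.

*Step 3: absorbing the remainders.* The remainders in Eq. (12) decay faster than the bound (14) grows:

$$
\sum_\ell\big(|F_\ell|+|F'_\ell|\big)\le4\pi n^{-1/5}u\sum_\ell B^{-\ell}\le\frac u2 .
$$

Equations (12) and (13) then imply that $u\le n^4\eta$ up to a negligible error. Therefore $u_\ell\le n^5B^{5\ell}\eta+e^{-B^2}$.

Finally, $A_0$ commutes with $S$, so Lemma 8(b) gives $\|\hat A-A_0\|_{\mathcal K}\le\eta_0+3B^{-6d}$. Equation (8) follows. ∎

## V. Summary and Discussions

We have shown that the interacting dBH chain has no extensive set of LIOMs at any fixed disorder strength, filling, or energy density. Each individual LIOM is trivial away from large clusters, and the half-chain number has no quasi-local conserved dressing. The threshold for LIOMs drifts at least as $L^\kappa$, including at the high energies where small chains show no drift [14].

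Three limitations should be stated.

1. Locality is measured in operator norm, as in the proofs of MBL for spins. The droplet states are rare. We do not exclude conserved operators that are local only in a thermal mean-square sense, and we prove neither thermalization nor a divergence of the eigenstate $S_N$.
2. The exponent $\kappa$ is small and has not been optimized. The theorems do not conflict with data at $L\le14$. They restrict the extrapolation of those data.
3. At fixed filling, we do not classify conserved quantities attached to clusters of more than $L^\kappa$ bosons.

If the transition seen in $S_N$ survives in the thermodynamic limit, it must lead to a weaker form of localization than the one constructed for spin chains. Whether it survives remains open.

## Appendix A: Gap and Density Response

We prove Lemma 6, working in the sector $Z=0$.

**Comparison with rotors.** Extend the occupations to all integers and write $a_x=e^{-i\theta_x}\sqrt{\max(\hat n_x,0)}$, where $e^{-i\theta_x}$ is the lowering shift. The physical subspace reduces $K$. By Eq. (10), its complement has energy at least $Un^2/4-B^4$, so the low levels are unchanged.

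Put $\varphi_x=\theta_x-\theta_{x+1}$ and

$$
K_{\rm rot}=\frac U2\sum_x\xi_x^2+2n\sum_x(1-\cos\varphi_x).
$$

We have $|\sqrt{\max(\hat n_x,0)}-\sqrt n|\le|\xi_x|/\sqrt n$. Applying the Cauchy-Schwarz inequality to the resulting cross terms and to $w_x\xi_x$ gives

$$
\pm(K-K_{\rm rot})\le2n^{-1/4}K_{\rm rot}+B^4n^{1/4}. \tag{A1}
$$

**Harmonic approximation.** We use the standard localization method [23]. The operator $K_{\rm rot}$ acts on functions of $\varphi\in[-\pi,\pi]^{B-1}$. Its harmonic version, with potential $n\sum_x\varphi_x^2$, has frequencies

$$
2\sqrt{2Un}\,\sin(\pi k/2B),\qquad k=1,\dots,B-1 .
$$

Choose smooth radial cutoffs with $f_1^2+f_2^2=1$, where $f_1=1$ for $|\varphi|\le n^{-1/8}$ and $f_1=0$ for $|\varphi|\ge2n^{-1/8}$. The localization error is $O(n^{1/4})$. On the support of $f_1$, the potential is harmonic up to a factor $1+O(n^{-1/4})$. On that of $f_2$, it exceeds $0.4\,n^{3/4}$.

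Let $\Omega_h$ be the harmonic ground state. The trial state $f_1\Omega_h$ bounds the first level from above. Restriction to its orthogonal complement bounds the second level from below. Both bounds equal the harmonic values up to $O(n^{1/4})$. Together with Eq. (A1), this proves the claims on $E_0$ and the gap. In particular, $\Omega$ is unique and can be chosen real.

**Response.** Equation (10) gives $\xi_x\Omega=O(n^{1/4})$ and $(a_x-a_y)\Omega=O(n^{1/4})$. With the gap, it also gives $G\xi_1\Omega=O(n^{-1/4})$ and $\xi_xG\xi_1\Omega=O(1)$.

For $x\ne y$ put $e_{xy}=a_x^\dagger a_y/n$. From $a_x^\dagger a_y=n+\xi_x+a_x^\dagger(a_y-a_x)$ we get $e_{xy}\Omega=\Omega+O(n^{-1/4})$. A direct commutator gives

$$
(K-E_0)e_{xy}\Omega=U(\xi_x-\xi_y)e_{xy}\Omega+O(1).
$$

Take the inner product with $G\xi_1\Omega$, and subtract the same relation with $x$ and $y$ exchanged. Since $\Omega$ is real, the result is

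$$
2U\langle\xi_1G(\xi_x-\xi_y)\rangle_\Omega=\langle[\xi_1,e_{xy}]\rangle_\Omega+O(n^{-1/4})=\delta_{1x}-\delta_{1y}+O(n^{-1/4}).
$$

Set $x=B$ and average over $y$. As $\sum_y\xi_y=0$, this is Eq. (11).

## Appendix B: Energy Transfer by Local Operators

We prove Lemma 7. The range of $\Pi_k$ on $\Lambda_+$ has dimension at most $e^{B^2}$. It suffices to estimate each normalized eigenvector $\phi$ in it, with eigenvalue $\mathcal E=O(n^{1/2})$, and then sum.

**Occupations.** Let $f=\pm n^{-1/4}\xi_x$ and $\tilde\phi=e^f\phi$. The Hermitian part of $e^fKe^{-f}$ differs from $K$ by $\cosh(n^{-1/4})-1$ times hopping terms, which is $O(n^{1/2})$. The eigenvalue equation and Eq. (10) then give $\langle\tilde\phi,f^2\tilde\phi\rangle\le B^C\|\tilde\phi\|^2$.

At least half the weight of $\tilde\phi$ therefore lies where $f^2\le2B^C$. After enlarging $C$, this implies $\|\tilde\phi\|\le e^{B^C}$. The part of $\phi$ with $\pm\xi_x>\sqrt n$ has norm at most $\exp(B^C-n^{1/4})$, which proves the first bound.

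**Energy steps.** We use nested commutators, as is done for bounded spins in Ref. [24]. Call the operators $g$ of Lemma 7 generators. Each $[K,g]$ is a linear combination of products of at most four generators, and the absolute values of the coefficients sum to at most $B\sqrt n$. For $g=n/(\hat n_1+1)$, this follows from $[K,g]=-g[K,\hat n_1/n]g$.

By the Leibniz rule, the $i$-fold commutator involves products of at most $3i+1$ generators, with coefficient sum at most $(3iB\sqrt n)^i$. Take $i=B^5$. Each product has norm at most $2^{3i+1}$ on configurations with $\max|\xi_x|\le\sqrt n$. On the rest of $\phi$ it contributes at most $n^{3i+1}e^{-n^{1/5}}\le1$. Therefore

$$
\|(K-\mathcal E)^ig\phi\|\le(100B^6\sqrt n)^i .
$$

The part of $g\phi$ with $K>\mathcal E+B^7\sqrt n$ has norm at most $(100/B)^{B^5}$. Since $g$ changes $Z$ by at most one, the second bound follows.

## Appendix C: Effective Operators

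We prove Lemma 8. To control locality, multiply the hopping on the bond $(-\ell,-\ell+1)$ by a complex number $z_\ell$ with $|z_\ell|\le B^6$, for $1\le\ell<B$. All estimates are uniform on this polydisc. For complex $z$, we take $P$ to be the Riesz projector and replace $W^\dagger$ by $W^\flat=(P_0PP_0)^{-1/2}P_0P$. The physical point is $z_\ell=1$.

### 1. The rotation

Write $b=a_0$ and $a=a_1$. Call a configuration *regular* if $\max|\xi_x|\le2\sqrt n$ and $|Z|\le2B^7$. On regular configurations, $b=O(1)$, while $\gamma$ and $S$ are $O(n^{-1/2})$. By Lemma 7, the other configurations have negligible weight in the range of $\Pi_k$.

Say that an operator *raises the index by $i$* if it maps the range of $\Pi_k$ into that of $\Pi_{k+i}$, up to a negligible error. All indices used below stay under $B^7$.

By Lemma 7, $S$ raises the index by $2$, with error at most $n^Ce^{-B^4}$, and $\|S\Pi_k\|\le n^{-1/4}$. Taylor's formula to order $B^2$ then shows that the unitary $e^{tS}$, for $|t|\le1$, raises the index by $2B^2$. We may therefore expand $\Pi e^{-S}Xe^S\Pi$ in commutators and bound the fourth-order integral remainder on regular configurations.

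On these configurations,

$$
\gamma^\dagger a=\frac1U,\quad\gamma^\dagger\gamma=\frac1{U^2\hat n_1},\quad[b,S]=-\gamma,\quad[a,S]=Ub^\dagger\gamma^2,\quad[\gamma,S]=O(n^{-2}).
$$

Four groups of terms in $H_\Lambda$ fail to commute with $S$.

1. In $H_-$, the rotation replaces $b$ by $b-\gamma$, up to $O(n^{-2})$. The correction that conserves $Z$ is $(v_0+2U\hat n_0)\gamma^\dagger\gamma$.
2. For $(v_1-U)\hat n_1$, use the fact that $\hat n_0+\hat n_1$ commutes with $S$. The correction that conserves $Z$ is $-(v_1-U)\gamma^\dagger\gamma$, up to $O(n^{-2})$.
3. In $-(a_2^\dagger a+\mathrm{H.c.})$, the operator $a$ becomes $a+Ub^\dagger\gamma^2-\frac U2\gamma^\dagger\gamma^2+O(n^{-5/2})$.
4. Let $I=\frac U2\hat n_1(\hat n_1+1)$ and $V=-(b^\dagger a+a^\dagger b)$. Then $[I,S]=-V$ and $[V,S]=2/U-U(b^{\dagger2}\gamma^2+\mathrm{H.c.})$. Thus $I+V$ becomes $I+\frac12[V,S]+\frac13[[V,S],S]+O(n^{-2})$. Apart from a constant, both displayed commutators change $Z$.

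Expanding $1/\hat n_1$ about $1/n$ and dropping constants gives

$$
\tilde H=H_0+\Pi\Big(V_1+V_2-\frac{2\hat n_0\xi_1}{Un^2}\Big)\Pi+O(n^{-2}),\qquad H_0=K+\nu Z+H_-+\frac{2\hat n_0}{Un}. \tag{C1}
$$

Here $V_1=O(n^{-1/2})$ changes $Z$. The term $V_2=O(n^{-1})$ conserves $Z$, acts only on $\Lambda_+$, and does not depend on $z$.

### 2. Perturbation theory

On the range of $\Pi$ we have $H_-=O(1)$, $K=O(n^{1/2})$, and $\xi_x=O(n^{1/4})$. For $\omega\in\mathcal C$, the resolvent of $H_0$ is $O(n^{-1/2})$ when $Z=0$, by Lemma 6. It is $O(n^{-1})$ when $Z\ne0$. The Neumann series for $R(\omega)$ therefore converges with ratio $O(n^{-1})$, and $P$ is analytic in $z$.

The circle has length $O(n^{1/2})$. A second-order term with two factors $V_1$ contains a resolvent with $Z\neq0$. Counting powers gives

$$
P=P_0+P_1+O(n^{-5/2}),\qquad P_1=O(n^{-3/2}),\qquad P_0P_1P_0=0,
$$

where $P_1$ is the first-order term. Since $\tilde H=O(n)$, it follows that $h=E_0+H_-+O(n^{-1/2})$. Likewise,

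$$
D=\langle\xi_B\rangle_\Omega+P_0(\xi_BP_1+P_1\xi_B)P_0+O(n^{-9/4}).
$$

The term $V_1$ does not contribute here, because $\xi_B$ conserves $Z$. A perturbation $X$ that conserves $Z$ contributes

$$
-\sum_{i\ge0}(-1)^iG^{i+1}\mathrm{ad}^i(X)P_0
$$

to $P_1P_0$, and an analogous series to $P_0P_1$. Here $\mathrm{ad}$ is the commutator with $H_-+2\hat n_0/(Un)$.

Consequently, $V_2$ adds only a $z$-independent scalar to $D$, and the $O(n^{-2})$ term of Eq. (C1) adds $O(n^{-9/4})$. The remaining term adds

$$
\frac{4\hat n_0}{Un^2}\langle\xi_1G\xi_B\rangle_\Omega+O(n^{-5/2})=-\frac{2\hat n_0}{U^2Bn^2}+O(n^{-9/4}).
$$

We used Lemma 7 to remove $\Pi$, and then Eq. (11). Both total remainders in Eq. (12) are thus $O(n^{-1/4})$ on the polydisc.

### 3. Locality

We now derive a linked-cluster bound (compare Ref. [25]) from analyticity. If $z_i=0$, the Hamiltonian $H_{\rm far}$ of the sites $x\le-i$ commutes with the rest of $\tilde H$. Scaling $H_{\rm far}$ down to zero keeps $\mathcal C$ in the resolvent set. It does not change $P$, because $R(\omega)^2H_{\rm far}$ has zero contour integral.

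Hence $P$ is independent of $H_{\rm far}$ and commutes with all number-conserving operators on those sites. Each remainder $F(z)$ then lies in $\mathcal M_{i-1}$ and is independent of $z_{i+1},z_{i+2},\dots$.

It follows that

$$
F(z_1,\dots,z_\ell,0,\dots)-F(z_1,\dots,z_{\ell-1},0,\dots)
$$

lies in $\mathcal M_\ell$ and vanishes whenever one of $z_1,\dots,z_\ell$ does. Divide by $z_1\cdots z_\ell$ and apply the maximum principle. At $z_i=1$, the difference has norm at most $2B^{-6\ell}\sup\|F\|$. Summing these differences, starting from $F(0)\in\mathcal M_0$, proves (a).

Similarly, $W^\flat A_0W-A_0$ has norm at most $3$ and vanishes whenever one of $z_1,\dots,z_d$ does. This proves (b).

### 4. Leakage

The only term of $H_\Lambda$ that fails to commute with $\Pi_k$ is $V$, which raises the index by one. Hence $H'$ raises it by $5B^2$. The Neumann series can be cut at order $B^2$ with negligible error, so $R(\omega)$ and $P$ raise it by $5B^4$.

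Since $P_0\le\Pi_1$, the ranges of $W$ and $\xi_BW$ have index below $B^5$. Both $H'W$ and $H'R(\omega)\Pi_{B^5}$ have index below $B^6$, so the projector $\Pi$ in $\tilde H$ can be dropped in these expressions. This proves (c).

## Appendix D: Placing the Segment in an Energy Window

We prove Lemma 5. In this appendix, $C$ may depend on $U$ and $\rho$. Put $s=(|E|+L^{1+\kappa})^{1/2}$.

**Occupations in $\psi$.** The Hermitian part of $e^{\hat n_y}He^{-\hat n_y}$ is at least $\frac U2\hat n_y^2-CL^{1+\kappa}$. The first argument of Appendix B gives $\|e^{\hat n_y}\psi\|\le e^{Cs}$. Summing over $y$ gives the same form of bound for $\hat n_{\max}=\max_y\hat n_y$.

Now take the generators to be $a_y/\sqrt s$, $a_y^\dagger/\sqrt s$, and $e^{i\vartheta\hat n_y}$. A product of $k\le s$ of them maps $\psi$ to a vector of norm at most $\|e^{k\hat n_{\max}/s}\psi\|\le C^k$, by Jensen's inequality. The commutator of $H$ with a generator is a combination of products of at most three generators, with coefficient sum at most $Cs$.

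**The exterior state.** Since $\psi$ is dilute at $x$, some Fock configuration $\sigma$ of $\Lambda$ with at most $B^2$ bosons has probability at least $\frac12(B^2+1)^{-2B}$. Project onto $\sigma$. Then annihilate bosons outside $\Lambda$, one at a time, until $N-M$ remain there. At each step, some site retains at least a fraction $\rho/2$ of the squared norm. Let $\Theta$ be the resulting normalized exterior state.

For every Fock state $\sigma'\in\mathcal H$ we have $\sigma'\otimes\Theta=\mathcal O\psi$, where $\mathcal O$ performs these steps, empties $\Lambda$, and creates $\sigma'$. Each occupation projector is a Fourier integral of $e^{i\vartheta\hat n_y}$. Thus $\mathcal O$ is an integral of products of at most $3M$ generators, with total weight at most $L^{CM}$.

**Energy spread.** Take $i=\lfloor L^{1/5}\rfloor\gg M$. The Leibniz rule gives

$$
\|(H-E)^i\mathcal O\psi\|\le L^{CM}(Cis)^i .
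$$

For $\kappa\le1/100$, Eq. (4) gives $Cis/\Delta\le L^{-1/25}$. Summing over the at most $L^{2B}$ Fock states of $\mathcal H$, we find for every unit vector $\phi\in\mathcal H$ that

$$
\|(1-\mathcal P)\,\phi\otimes\Theta\|\le L^{2B+CM-i/25}\le e^{-L^{1/5}} .
$$

Since $\langle\phi',X\phi\rangle=\langle\phi'\otimes\Theta,X\,\phi\otimes\Theta\rangle$, Eq. (9) follows.

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[3] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013).

[4] D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[5] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[6] W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.

[7] D. S. Borgnia *et al.*, arXiv:2612.43760.

[8] J. Šuntajs, J. Bonča, T. Prosen, and L. Vidmar, Phys. Rev. E **102**, 062144 (2020).

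[9] A. Morningstar *et al.*, Phys. Rev. B **105**, 174205 (2022).

[10] A. Lukin *et al.*, Science **364**, 256 (2019).

[11] J. Léonard *et al.*, Nat. Phys. **19**, 481 (2023).

[12] P. Sierant and J. Zakrzewski, New J. Phys. **20**, 043032 (2018).

[13] J. Chen, C. Chen, and X. Wang, "Eigenstate properties of the disordered Bose-Hubbard chain," arXiv:2104.08582.

[14] J. Chen, C. Chen, and X. Wang, arXiv:2503.03712.

[15] W. De Roeck and F. Huveneers, "Scenario for delocalization in translation invariant systems," arXiv:1405.3279.

[16] W. De Roeck, F. Huveneers, M. Müller, and M. Schiulaz, Phys. Rev. B **93**, 014203 (2016).

[17] P. Brighi, D. A. Abanin, and M. Serbyn, arXiv:2005.02999.

[18] N. Shiraishi, Europhys. Lett. **128**, 17002 (2019).

[19] M. Sanatani and N. Shiraishi, arXiv:2603.10972.

[20] J. Sirker, arXiv:2606.07774.

[21] S. D. Geraedts, R. N. Bhatt, and R. Nandkishore, Phys. Rev. B **95**, 064204 (2017).

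[22] D. Burgarth, S. Bose, C. Bruder, and V. Giovannetti, Phys. Rev. A **79**, 060305(R) (2009).

[23] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[24] I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301.

[25] S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).
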